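\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\de}{\partial}
\newcommand{\om}{\omega}

\title{The $L^p$-dissipativity of the Lam\'e operator\\ in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small {\bf Abstract.} Cialdea and Maz'ya proved that the planar Lam\'e operator with Poisson ratio $\nu$ is $L^p$-dissipative exactly when $\sqrt{pp'}\le 2|3-4\nu|$. Problem 43 in Maz'ya's list asks whether this criterion holds in space. First we show that it fails for every $\nu$ and in every dimension $n\ge3$. Next we determine the largest exponent of dissipativity with an error $O(\nu^{-2})$ as $|\nu|\to\infty$. Finally we prove that for $n=3$, and for every $\nu$, dissipativity persists beyond the range given by the pointwise method of Dindo\v s, Li and Pipher.}

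\section{Introduction}

We consider the Lam\'e operator
$$
Eu=\Delta u+(1-2\nu)^{-1}\nabla\dive u
$$
in a domain $\Omega\subset\R^n$, $n\ge2$. The Poisson ratio is a constant in the range of strong ellipticity, that is, $\nu<1/2$ or $\nu>1$. All functions are real valued. Let $1<p<\infty$, $p'=p/(p-1)$, and
$$
\mathscr L(u,v)=\int_\Omega\big(\langle\nabla u,\nabla v\rangle+(1-2\nu)^{-1}\dive u\,\dive v\big)\,dx .
$$
As in \cite{CM06}, $E$ is called $L^p$-dissipative when, for every $u\in (C^1_0(\Omega))^n$,
$$
\mathscr L(u,|u|^{p-2}u)\ge0\quad(p\ge2),\qquad \mathscr L(|u|^{p'-2}u,u)\ge0\quad(p<2).
$$
For the relation of this notion to contractive semigroups see \cite{book}. Its strict version is known as $p$-ellipticity (see \cite{DLP}).

Cialdea and Maz'ya \cite[Theorem 3]{CM06} proved that for $n=2$ the operator $E$ is $L^p$-dissipative if and only if
\begin{equation}\label{planar}
\Big(\frac12-\frac1p\Big)^2\le\frac{2(\nu-1)(2\nu-1)}{(3-4\nu)^2},\qquad\text{i.e.}\qquad \sqrt{pp'}\le2|3-4\nu| .
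\end{equation}
In \cite{CM13} they showed that \eqref{planar} remains necessary in space, and they gave a more restrictive sufficient condition. Dindo\v s, Li and Pipher \cite{DLP} enlarged the sufficient range by adding a null Lagrangian to the form and requiring pointwise positivity. Whether \eqref{planar} is sufficient for $n>2$, in particular for $n=3$, is Problem 43 in \cite{M18}; see also \cite[Section 7]{survey}.

Our results are most easily stated in terms of one number. In Section \ref{s:id} we show that there is $\mu_n(\nu)$ such that $E$ is $L^p$-dissipative if and only if
\begin{equation}\label{crit}
\sqrt{pp'}\le|3-4\nu|+\sqrt{1+8\mu_n(\nu)(1-\nu)(1-2\nu)} .
\end{equation}
The known results amount to $1/(n-1)\le\mu_n(\nu)\le1$. The upper bound is \eqref{planar}, and the lower bound is the best that the method of \cite{DLP} can give.

In Section \ref{s:nec} we obtain new explicit necessary conditions and deduce that
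$$
\mu_n(\nu)<1\qquad\text{for every $n\ge3$ and every $\nu$.}
$$
So Problem 43 has a negative answer for all values of the Poisson ratio. For example, if $n=3$ and $\nu=0$, the largest exponent of dissipativity lies between $26.37$ and $27.59$, while \eqref{planar} allows $p=34.97$.

In Section \ref{s:asy} we prove that
$$
\mu_n(\nu)=\frac1{n-1}+O(\nu^{-4})\qquad\text{as }|\nu|\to\infty .
$$
This suggests that the pointwise condition might be the true criterion. Section \ref{s:suf} shows that in space it is not:
$$
\mu_3(\nu)>\frac12\qquad\text{for every }\nu .
$$
Thus for $n=3$ both of the known bounds are improved for every $\nu$.

We do not find a closed formula for $\mu_n(\nu)$. The last inequality is proved by compactness, with no numerical value for the gain, and we do not prove its analogue for $n\ge4$.

\section{An integral identity}\label{s:id}

Put $a=1-2\nu$, $b=2-2\nu$, $\gamma=1/a$. Then $ab>0$ and $1+\gamma=b/a>0$. Put also
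$$
\tau=\frac{\sqrt{pp'}}2\operatorname{sgn}a,\qquad \sigma=\frac1\tau,\qquad \lambda=\frac{\tau-a}b,\qquad \mu=\frac{(\tau-a)(\tau-b)}{ab}.
$$
We have $(1-2/p)^2=1-\sigma^2$ and
\begin{equation}\label{rel}
\begin{gathered}
\gamma-\sigma=(1+\gamma)\lambda\sigma,\qquad (1+\gamma)(1-\lambda\sigma)=1+\sigma,\\
(1+\gamma)\lambda(\lambda-\sigma)=(1+\sigma)\mu .
\end{gathered}
\end{equation}
Only the range
\begin{equation}\label{range}
\max(|a|,|b|)\le|\tau|\le|a+b|
\end{equation}
will matter, and it is understood whenever a value of $\mu$ is prescribed. In this range $|\sigma|<1$, the number $\mu$ increases with $|\tau|$ from $0$ to $1$, and $2|\tau|=|a+b|+\sqrt{1+4\mu ab}$. Since $\lambda$ and $(\tau-b)/a$ both lie in $[0,1]$, we also have $\mu\le\lambda\le1$.

For a vector function $v$ we write $(\nabla v)_{ij}=\de_jv_i$ and, where $v\ne0$,
$$
r=|v|,\quad \om=v/r,\quad \rho=\sigma\log r,\quad P=I-\om\otimes\om,\quad \de_\om=\om_j\de_j .
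$$
By \cite[Lemma 2]{CM06}, applied to real functions, $E$ is $L^p$-dissipative if and only if
\begin{equation}\label{F}
F[v]=\int\Big(|\nabla v|^2+\gamma(\dive v)^2-(1-\sigma^2)\big(|\nabla r|^2+\gamma(\de_\om r)^2\big)\Big)dx\ge0
\end{equation}
for all $v\in(C_0^1(\Omega))^n$. Such integrals are taken over the set where $v\ne0$. By translation and dilation the condition does not depend on $\Omega$, so we take $\Omega=\R^n$.

We call $v$ \emph{admissible} if it is continuous, tends to zero at infinity, is of class $C^1$ on $\{v\ne0\}$, and has square integrable gradient there. The splitting of $\nabla v$ and the null Lagrangian in the next lemma are those used in \cite{CM06} for $n=2$ and in \cite{DLP}.

\begin{lemma}\label{l:id}
Let $v$ be admissible, and let $S$ and $R$ be the symmetric and the skew parts of $(\nabla\om)P$. Then
\begin{equation}\label{id}
\begin{aligned}
F[v]=\int r^2\Big\{&|\de_\om\om+P\nabla\rho|^2+(1+\gamma)(\de_\om\rho+\lambda\dive\om)^2\\
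&+(1+\sigma)\big(|S|^2-\mu(\dive\om)^2\big)+(1-\sigma)|R|^2\Big\}dx .
\end{aligned}
\end{equation}
If $E$ is $L^p$-dissipative, then $F[v]\ge0$.
\end{lemma}

\begin{proof}
Let $\psi\ge0$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The function $\psi(r/\varepsilon)v$ belongs to $C^1_0$, and its gradient is bounded by $C|\nabla v|$. The integrands in \eqref{F} and \eqref{id} are quadratic forms in $\nabla v$ with bounded coefficients. By dominated convergence we may therefore assume that $v\in C_0^1$.

Put $X=\de_\om r$, $X'=P\nabla r$, $W=r\de_\om\om$, $D=r(\nabla\om)P$ and $T=\tr D=r\dive\om$. These give the four blocks of $\nabla v$ in an orthonormal basis beginning with $\om$. The integrand in \eqref{F} equals
$$
\sigma^2(1+\gamma)X^2+2\gamma XT+\gamma T^2+\sigma^2|X'|^2+|W|^2+|D|^2 .
$$
The function
$$
N=(\dive v)^2-\tr\big((\nabla v)^2\big)=2XT+T^2-\tr (D^2)-2\langle X',W\rangle
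$$
has integral zero. Subtracting $\sigma N$ and using \eqref{rel}, we get
$$
|W+\sigma X'|^2+(1+\gamma)(\sigma X+\lambda T)^2-(1+\sigma)\mu T^2+|D|^2+\sigma\tr (D^2),
$$
which is the integrand in \eqref{id}.
\end{proof}

The following theorem only recasts known results.

\begin{theorem}\label{t:known}
There is a number $\mu_n(\nu)$ such that $E$ is $L^p$-dissipative if and only if \eqref{crit} holds. Moreover
$$
\frac1{n-1}\le\mu_n(\nu)\le\mu_{n-1}(\nu)\le\dots\le\mu_2(\nu)=1 .
$$
\end{theorem}

\begin{proof}
Since $\gamma>-1$, $F[v]$ is a continuous nonincreasing function of $|\tau|$. The matrix $S$ acts on $\om^\perp$ and has trace $\dive\om$. So \eqref{id} is nonnegative when $\mu=1/(n-1)$.

If $F[v_0]<0$ for some $v_0\in C^1_0$ in dimension $n-1$, then $F$ is negative on $\psi(\varepsilon x_n)(v_0(x_1,\dots,x_{n-1}),0)$, where $0\le\psi\in C_0^1(\R)$, $\psi\not\equiv0$, and $\varepsilon$ is small. Hence dissipativity passes from $n$ to $n-1$, and it implies \eqref{planar}. The values of $|\tau|$ for which $E$ is dissipative thus form a closed interval whose right end lies in \eqref{range}. We let $\mu_n(\nu)$ be the corresponding value of $\mu$.
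\end{proof}

\begin{remark}\label{r:point}
Let $\mu=1/(n-1)$. The integrand in \eqref{id} vanishes exactly when
\begin{equation}\label{sys}
\nabla\om=hP-Y\otimes\om,\qquad \nabla\rho=Y-(n-1)\lambda h\,\om
\end{equation}
for a number $h$ and a vector $Y\perp\om$. For such gradients
$$
\sigma N=r^2\Big(2|Y|^2-(n-1)\big(2(n-1)\lambda-(n-2)\sigma\big)h^2\Big).
$$
This takes both signs, because $\lambda>\max(0,\sigma)$ by \eqref{rel}. Increasing $|\tau|$ strictly decreases the integrand in \eqref{F} at every such nonzero gradient. So for larger $|\tau|$ no multiple of $N$ can be added to make that integrand pointwise nonnegative.
\end{remark}

\section{Three-dimensional elasticity: necessary conditions}\label{s:nec}

Formula \eqref{id} is small when $\om$ is normal to a family of spheres. We therefore use the toroidal coordinates of $\R^3$,
$$
A=y-\cos\theta,\qquad y=\cosh\eta\ge1,\qquad 0\le\theta<2\pi,\qquad x_3=A^{-1}\sin\theta,
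$$
and the bispherical coordinates
$$
A=\cosh\theta-y,\qquad y=\cos\eta\in[-1,1],\qquad\theta\in\R,\qquad x_3=A^{-1}\sinh\theta .
$$
In both systems $(x_1,x_2)=A^{-1}|y^2-1|^{1/2}(\cos\varphi,\sin\varphi)$, the scale factors of $\eta$ and $\theta$ equal $1/A$, and $dx=A^{-3}dy\,d\theta\,d\varphi$. The function $A$ tends to $0$ at infinity and to $\infty$ at the focal set, which is a circle or a pair of points.

Let $\om=A^{-1}\nabla\theta$, which is smooth off the focal set, and $h=-\de A/\de\theta$. Then
\begin{equation}\label{geo}
\begin{gathered}
\de_\om=A\,\de/\de\theta,\qquad (\nabla\om)P=hP,\\
\de_\om\om=P\nabla\log A,\qquad|\de_\om\om|^2=|y^2-1| .
\end{gathered}
\end{equation}

\begin{lemma}\label{l:pencil}
Let $0\le\mu\le1$, $\beta>1$, and
$$
Q(w)=\frac{(1+2\lambda-\beta w)^2}{1-\lambda\sigma}-(4\mu-2).
$$
Suppose that $E$ is $L^p$-dissipative in $\R^3$. If $\nu<1/2$ and $2\tau(\beta-1)>1/2$, then
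\begin{equation}\label{tor}
\int_1^\infty Q(w)\,w^{-2\tau-3}dw\ge0 .
\end{equation}
If $\nu>1$, then
\begin{equation}\label{bis}
\int_0^1z^{1/2}(1-z)^{2|\tau|(\beta-1)-1}\int_z^1Q(w)\,w^{-2\tau-3}dw\,dz\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
If $\nu<1/2$, use toroidal coordinates and put $A_0=1-\cos\theta$. If $\nu>1$, use bispherical coordinates and put $A_0=\cosh\theta+1$. Let $w=A/A_0$. For fixed $\theta$, this variable runs over $[1,\infty)$ in the first case, and over $[z,1]$ with $z=\tanh^2(\theta/2)$ in the second. Take
$$
v=r\om,\qquad r=(A_0^\beta/A)^\tau,\qquad\text{so that}\qquad\rho=\beta\log A_0-\log A .
$$
By \eqref{geo},
$$
\de_\om\om+P\nabla\rho=0,\qquad\de_\om\rho=h(1-\beta w),
$$
and
$$
r^2dx=A_0^{2\tau(\beta-1)-2}\,w^{-2\tau-3}\,dw\,d\theta\,d\varphi .
$$

We check that $v$ is admissible. It tends to zero at infinity, at the focal set and, in the first case, as $A_0\to0$. Elsewhere it is smooth. Further,
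$$
|\nabla v|^2\le Cr^2\big(h^2(1+w)^2+|y^2-1|\big).
$$
This is at most $Cr^2A_0w^2$ in the first case and $Cr^2A_0^2w$ in the second. Both bounds are integrable under our assumptions on $\beta$.

Now \eqref{id} and \eqref{rel} give
$$
0\le F[v]=(1+\sigma)\int r^2h^2Q(w)\,dx .
$$
In the first case the variables separate and we get \eqref{tor}. In the second, $A_0=2/(1-z)$, $h^2=zA_0^2$ and $|dz|=z^{1/2}(1-z)|d\theta|$, which gives \eqref{bis}.
\end{proof}

\begin{theorem}\label{t:nec}
Let $n\ge3$ and let $E$ be $L^p$-dissipative. If $1/2\le\mu\le1$, then
\begin{equation}\label{necA}
\mu\le\frac12+\frac{(1+2\lambda)^2\sigma^2}{4(1-\lambda\sigma)(2+\sigma)^2}.
\end{equation}
Moreover, for every $\xi>0$,
\begin{equation}\label{necB}
(5\xi+6+4\gamma)\Big(1-\frac2p\Big)^2\le5\xi+8+\frac2\xi .
\end{equation}
\end{theorem}

\begin{proof}
By Theorem \ref{t:known} we may assume that $n=3$. Choose
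$$
\beta=(1+2\lambda)\frac{2\tau}{2\tau+1}.
$$
Since $\lambda\ge1/2$, we have $\beta>4/3$ if $\tau>1$, and $\beta>2$ if $\tau<-1$. So Lemma \ref{l:pencil} applies.

Consider the probability measure proportional to $w^{-2\tau-3}dw$, on $(1,\infty)$ if $\tau>1$ and on $(0,1)$ if $\tau<-1$. The mean of $w^j$, $j=1,2$, is $(2\tau+2)/(2\tau+2-j)$. Hence the mean of $(1+2\lambda-\beta w)^2$ is
$$
\frac{(1+2\lambda)^2}{(2\tau+1)^2}=(1+2\lambda-\beta)^2 ,
$$
and the mean of $Q$ is $Q(1)$.

Suppose that \eqref{necA} fails, which means that $Q(1)<0$. If $\nu<1/2$, this contradicts \eqref{tor}. Let $\nu>1$. The convex function $Q$ changes sign at most once on $(0,1)$, from positive to negative, and its mean is negative. So the inner integral in \eqref{bis} is negative for every $z\in(0,1)$, again a contradiction.

To prove \eqref{necB}, take $v=r\om$ with $r=A^2y^{-2-\xi}$ in toroidal coordinates. This function tends to zero at infinity and at the focal circle. By \eqref{geo}, $\de_\om r=-2hr$, so $\dive v=0$. Also
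$$
r^2dx=Ay^{-4-2\xi}dy\,d\theta\,d\varphi,\qquad|P\nabla r|^2=r^2(y^2-1)\Big(\xi-(2+\xi)\frac{\cos\theta}y\Big)^2 .
$$
The means over $\theta$ of $A$, of $Ah^2$ and of $A\big(\xi-(2+\xi)y^{-1}\cos\theta\big)^2$ are
$$
y,\qquad\frac y2,\qquad\xi^2y+\frac{(2+\xi)(2+3\xi)}{2y}.
$$
With $c=\pi^2/(1+\xi)$, integration in $y$ gives
$$
\int r^2h^2dx=c,\qquad\int r^2|\de_\om\om|^2dx=\frac{2c}\xi,\qquad\int|P\nabla r|^2dx=(5\xi+2)c .
$$
Thus $v$ is admissible. The integrals of $(\de_\om r)^2$, $|\nabla r|^2$ and $|\nabla v|^2$ equal $4c$, $(5\xi+6)c$ and $(5\xi+8+2/\xi)c$. So $F[v]\ge0$ is \eqref{necB}.
\end{proof}

\begin{theorem}\label{t:43}
For every $n\ge3$ and every $\nu$ we have $\mu_n(\nu)<1$. In other words, \eqref{planar} is never sufficient for the $L^p$-dissipativity of $E$ when $n\ge3$.
\end{theorem}

\begin{proof}
Suppose that $E$ is dissipative in $\R^3$ for $\mu=1$. Then $\lambda=1$ and $\sigma=1/(3-4\nu)=\gamma/(2+\gamma)$. We distinguish three cases.

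\emph{Case $-3/4\le\sigma\le2/3$.} Inequality \eqref{necA} reads $8-15\sigma^2-2\sigma^3\le0$. The left-hand side is concave on this interval and positive at both ends, a contradiction.

\emph{Case $\sigma>2/3$.} Here $\gamma>4$. Inequality \eqref{necB} with $\xi=1$ reads $4(1+\gamma)(11+4\gamma)\le15(2+\gamma)^2$. This is $\gamma^2\le16$, a contradiction.

\emph{Case $\sigma<-3/4$.} Here $1<|\tau|<4/3$. We use \eqref{bis} with $\beta=4$. We have
$$
Q(w)\le\tfrac47(3-4w)^2-2=\tfrac27Q_0(w),\qquad Q_0(w)=11-48w+32w^2 .
$$
On $(0,1)$ the function $Q_0$ changes sign once, at a point $w_0$, from positive to negative. Hence $w^{2|\tau|-2}Q_0(w)\le w_0^{2|\tau|-2}Q_0(w)$. The inner integral in \eqref{bis} is therefore at most a positive constant times
$$
J(z)=\int_z^1Q_0(w)\frac{dw}w=-11\log z-48(1-z)+16(1-z^2).
$$
The function $J$ also changes sign once, from positive to negative, and $(1-z)^{6|\tau|-8}$ is increasing. In the same way, then, \eqref{bis} implies
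$$
\int_0^1z^{1/2}(1-z)^7J(z)\,dz\ge0 .
$$
For the probability measure proportional to $z^{1/2}(1-z)^7dz$, the means of $z$ and $z^2$ are $3/19$ and $5/133$. The mean of $-\log z$ is $\sum_{j=1}^82/(2j+1)<2.2$. So the mean of $J$ is less than
$$
24.2-\frac{768}{19}+\frac{2048}{133}<-0.8 ,
$$
a contradiction.
\end{proof}

\begin{remark}
Denote by $p_n(\nu)$ the largest exponent for which $E$ is dissipative. Inequality \eqref{necA} fails for $\nu=0$, $\tau=2.675$, and for $\nu=1/4$, $\tau=1.87$. Together with Theorem \ref{t:known} this gives
$$
26.37<p_3(0)<27.59,\qquad 11.73<p_3(1/4)<12.91 ,
$$
whereas $p_2(0)=34.97\ldots$ and $p_2(1/4)=14.92\ldots$ In the incompressible limit $\nu\to1/2$, inequality \eqref{necB} with $\xi=\sqrt{2/5}$ gives $\limsup\mu_n(\nu)\le\sqrt{10}/4<0.8$.
\end{remark}

\section{Large Poisson ratios}\label{s:asy}

In this section the family of spheres is adapted to the operator. For $n=3$ this improves the error $O(\nu^{-2})$ given by \eqref{necA}, and the argument works in every dimension.

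\begin{theorem}\label{t:asy}
For every $n\ge3$ there is $C_n$ such that, for all $\nu$,
$$
0\le\mu_n(\nu)-\frac1{n-1}\le C_n(3-4\nu)^{-4}.
$$
\end{theorem}

\begin{proof}
We may assume that $|\nu|$ is large, so that $|\gamma|,|\sigma|\le1/2$. Let $\mu=\mu_n(\nu)$, $\epsilon=\operatorname{sgn}\tau$ and $\Lambda=1+(n-1)\lambda$. Since $\mu\le\lambda\le1$, we have $2\le\Lambda\le n$. All constants below are uniform for $\Lambda$ in this interval.

Let $f(t)$ solve $f''=\epsilon f^{-\Lambda}$, $f(0)=1$, $f'(0)=0$. Put
$$
h=f'/f,\qquad\kappa=h'+h^2=\epsilon f^{-\Lambda-1}.
$$
Near the origin of $\R^n$ define $t=t(x)$, with $t(0)=0$, by
\begin{equation}\label{sph}
x_n-t+h(t)u=0,\qquad\text{where }u=\tfrac12|x-te_n|^2 .
\end{equation}
Set $\om=e_n+h(t)(x-te_n)$ and $V=1-\kappa(t)u$. Equation \eqref{sph} gives $|\om|=1$, and its derivative gives $\nabla t=\om/V$. Consequently
$$
(\nabla\om)P=hP,\qquad\de_\om\om=-P\nabla\log V .
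$$
Further, $\de_\om u=hu(1+1/V)$ and $\de_\om\kappa=-(\Lambda+1)h\kappa/V$. Hence
$$
\de_\om V=h(V-1)(1-\Lambda/V).
$$
For $\rho=\log V-(\Lambda-1)\log f(t)$ we obtain
\begin{equation}\label{defect}
\de_\om\om+P\nabla\rho=0,\qquad\de_\om\rho+\lambda\dive\om=\Lambda h\,(1-1/V)^2 .
\end{equation}

As $x\to0$, we have $h=\epsilon x_n+O(|x|^2)$, $V=1+O(|x|^2)$ and
$$
\epsilon\rho=-\tfrac12\big(x_1^2+\dots+x_{n-1}^2+(\Lambda-1)x_n^2\big)+O(|x|^3).
$$
So on a fixed ball $B_{2\delta}$ about the origin the function $r=e^{\tau\rho}$ satisfies
$$
e^{-C|\tau||x|^2}\le r\le e^{-c|\tau||x|^2}.
$$
Take $v=\chi r\om$, where $0\le\chi\in C_0^\infty(B_{2\delta})$ and $\chi=1$ on $B_\delta$. By \eqref{id} and \eqref{defect}, the inequality $F[v]\ge0$ implies
$$
\Big(\mu-\frac1{n-1}\Big)\int_{B_\delta}r^2h^2dx\le C\int_{B_\delta}r^2|x|^{10}dx+Ce^{-c|\tau|}.
$$
For large $|\tau|$ the integral on the left is at least $c|\tau|^{-1-n/2}$, and the right-hand side is at most $C|\tau|^{-5-n/2}$. It remains to note that $2|\tau|\ge|3-4\nu|$.
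\end{proof}

Since $pp'=p+1+1/(p-1)$, Theorem \ref{t:asy} and \eqref{crit} give

\begin{corollary}
As $|\nu|\to\infty$,
$$
p_n(\nu)=\Bigg(|3-4\nu|+\sqrt{1+\frac{8(1-\nu)(1-2\nu)}{n-1}}\,\Bigg)^2-1+O(\nu^{-2}).
$$
In particular $p_n(\nu)/p_2(\nu)\to\frac14\big(1+(n-1)^{-1/2}\big)^2$.
\end{corollary}

\section{Three-dimensional elasticity: beyond the pointwise condition}\label{s:suf}

Throughout this section $n=3$, $\nu$ is fixed and $\mu=1/2$. Thus $\lambda\ge1/2$ and $|\tau|>1$. System \eqref{sys} says that $\nabla v$ belongs to the space $L(\om)$ of matrices
$$
h\,(P-2\lambda\tau\,\om\otimes\om)+\tau\,\om\otimes Y-Y\otimes\om,\qquad h\in\R,\quad Y\perp\om .
$$
Let $\Pi(v)$ be the orthogonal projection onto $L(v/|v|)^\perp$, and let $\Pi(0)=I$. By Lemma \ref{l:id} and Remark \ref{r:point},
\begin{equation}\label{lower}
F[v]\ge c\int|\Pi(v)\nabla v|^2dx .
\end{equation}
Our aim is to bound the right-hand side from below by $\int|\nabla v|^2dx$. We first classify the solutions of $\Pi(v)\nabla v=0$, and then argue by compactness.

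We fix $q=19/10$ and define $s>1$ by $1/s=1/q+7/15$. We write $B_R=B(0,R)$, denote by $\mathscr P_k$ the polynomials of degree at most $k$, and put
$$
Mf(x)=\sup_{\ell>0}\Big(\fint_{B(x,\ell)}|f|^qdy\Big)^{1/q}.
$$

For a constant unit vector $e$ let $\mathscr Au=\Pi(e)\nabla u$. The complexification of $L(e)$ contains no matrix of rank one: the vanishing of the $2\times2$ minors gives first $h=0$ and then $Y=0$. So the symbol of $\mathscr A$ is injective at every nonzero complex vector. For such operators Smith \cite{Smith} proved that
\begin{equation}\label{korn}
\|u\|_{W^{1,s}(B_1)}\le C\big(\|\mathscr Au\|_{L^s(B_1)}+\|u\|_{L^s(B_1)}\big),
\end{equation}
and that all derivatives of $u$ of some fixed order are linear combinations of derivatives of $\mathscr Au$. In particular, for each $k$ there is $k'$ such that $\mathscr Au\in\mathscr P_k$ implies $u\in\mathscr P_{k'}$. From \eqref{korn} and Rellich's theorem it follows in the usual way that
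\begin{equation}\label{korn2}
\dist_{W^{1,s}(B_1)}(u,\mathscr P_{k'})\le C\dist_{L^s(B_1)}(\mathscr Au,\mathscr P_k).
\end{equation}
By rotation invariance the constants do not depend on $e$.

\subsection{Solutions of the first order system}

We regard $h=\frac12\dive\om$ and $Y=P\nabla\rho$ as smooth functions of
$$
Z=(v,\nabla v)\in\mathscr Z=(\R^3\setminus\{0\})\times\R^{3\times3}.
$$

\begin{lemma}\label{l:formal}
Let $v$ be smooth near the origin, with $v(0)\ne0$ and $\Pi(v)\nabla v=O(|x|^3)$. Put $\kappa=\de_\om h+h^2$. Then, at the origin,
\begin{equation}\label{prol}
hY=0,\qquad\nabla h=(\kappa-h^2)\om,\qquad\nabla Y=-\kappa P-Y\otimes Y+|Y|^2\om\otimes\om .
\end{equation}
\end{lemma}

\begin{proof}
Introduce the forms $\alpha=\langle\om,dx\rangle$, $\psi=\langle Y,dx\rangle$, $\pi=P\,dx$, and put $\Lambda=1+2\lambda$. Up to $O(|x|^3)$,
$$
d\om=h\pi-Y\alpha,\qquad d\rho=\psi-2\lambda h\alpha,
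$$
and therefore $d\alpha=\psi\wedge\alpha$ and $d\pi=-(h\pi+\om\psi)\wedge\alpha$.

The identities in this paragraph hold up to $O(|x|^2)$. From $d^2\om=0$ we get
$$
dh\wedge\pi=\big(dY+h^2\pi+(Y+h\om)\psi\big)\wedge\alpha .
$$
Restriction to $\om^\perp$ shows that $dh$ vanishes there. So, with $U=\de_\om Y$,
\begin{equation}\label{dY}
dh=(\kappa-h^2)\alpha,\qquad dY=-\kappa\pi-(Y+h\om)\psi+U\alpha .
\end{equation}
This gives $d\psi=-(h\psi+\langle U,dx\rangle)\wedge\alpha$, while $d^2\rho=0$ gives $d\psi=2\lambda h\,\psi\wedge\alpha$. Also $\langle U,\om\rangle=|Y|^2$, because $Y\perp\om$. Hence
$$
U=|Y|^2\om-\Lambda hY .
$$

Differentiating \eqref{dY} once more, we find at the origin
$$
0=-d\kappa\wedge\pi-\kappa\,d\pi-d(Y+h\om)\wedge\psi-(Y+h\om)\,d\psi+dU\wedge\alpha+U\,d\alpha .
$$
Let $\xi,\zeta,\om$ be orthonormal. Evaluate this form on $(\xi,\om)$ and take the scalar product with $\zeta$. The six terms give $h\langle Y,\xi\rangle\langle Y,\zeta\rangle$ multiplied by
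$$
0,\quad0,\quad-(\Lambda+1),\quad-(\Lambda-1),\quad\Lambda,\quad-\Lambda ,
$$
respectively. The sum is $-2\Lambda\ne0$. Since $\xi$ and $\zeta$ are arbitrary, $hY=0$. The rest of \eqref{prol} follows from \eqref{dY}.
\end{proof}

When $\kappa=0$, formulas \eqref{sys} and \eqref{prol} express the derivatives of $Z$ through $Z$. We write this as
\begin{equation}\label{total}
\nabla Z=G(Z),
\end{equation}
with $G$ smooth on $\mathscr Z$. The nonzero constants and the functions
\begin{equation}\label{models}
c\,|x-x_0|^{-2\lambda\tau}\frac{x-x_0}{|x-x_0|},\qquad c\,d^{\,\tau}e_\varphi\qquad(c\ne0)
\end{equation}
solve \eqref{sys} and \eqref{total}. Here $d$ is the distance to a line, and $e_\varphi$ is the unit vector of rotation about it. The first function has $Y=0$ and $|h|=1/|x-x_0|$. The second has $h=0$ and $|Y|=1/d$. At any given point, these solutions realize every value of $Z$ that satisfies \eqref{sys} and $hY=0$.

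A weak solution is not known to be continuous, so Lemma \ref{l:formal} cannot be applied to it directly. The next lemma gets around this, and it is where $n=3$ is essential. Its last step is the classical argument of Campanato \cite{Camp}.

\begin{lemma}\label{l:taylor}
Let $v\in W^{1,q}_{\rm loc}$ satisfy $\Pi(v)\nabla v=0$ almost everywhere. Let $x$ be a Lebesgue point of $v$ with $v(x)\ne0$ and $0<M(\nabla v)(x)<\infty$. Put $\delta=|v(x)|/M(\nabla v)(x)$. Then there is $T_x\in\mathscr P_3$ such that $T_x(x)=v(x)$, $|\nabla^3T_x|\le C|v(x)|\delta^{-3}$, and
$$
\fint_{B(x,\ell)}\big(|v-T_x|+\ell\,|\nabla(v-T_x)|\big)dy\le C|v(x)|(\ell/\delta)^{13/4}\qquad(0<\ell\le\delta).
$$
\end{lemma}

\begin{proof}
By scaling we may assume that $x=0$, that $v(0)=e$ is a unit vector, and that $\delta=1$. Put $v_\ell(y)=v(\ell y)$ for $0<\ell\le1$. All norms are taken on $B_1$. Poincar\'e's inequality on dyadic balls gives $\|v_\ell-e\|_{W^{1,q}}\le C\ell$.

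Suppose that, for some $\beta\in[1,10/3)$ and some $k$, there are $u_\ell\in\mathscr P_k$ with
\begin{equation}\label{approx}
\|v_\ell-u_\ell\|_{W^{1,s}}\le C\ell^\beta .
\end{equation}
This holds for $\beta=1$ with $u_\ell=e$. Then $\|u_\ell-e\|_{C^1}\le C\ell$. We may take $\ell$ small, so that $|u_\ell|\ge1/2$. The equation gives
\begin{align*}
\mathscr Av_\ell={}&\big(\Pi(u_\ell)-\Pi(v_\ell)\big)\nabla v_\ell+\big(\Pi(e)-\Pi(u_\ell)\big)\nabla(v_\ell-u_\ell)\\
&+\big(\Pi(e)-\Pi(u_\ell)\big)\nabla u_\ell .
\end{align*}
We have $|\Pi(u_\ell)-\Pi(v_\ell)|\le C\min(1,|v_\ell-u_\ell|)$. By the embedding $W^{1,s}\subset L^{3/2}$,
$$
\|\min(1,|v_\ell-u_\ell|)\|_{L^{15/7}}\le\|v_\ell-u_\ell\|_{L^{3/2}}^{7/10}\le C\ell^{7\beta/10}.
$$
By H\"older's inequality the first term is $O(\ell^{1+7\beta/10})$ in $L^s$. The second is $O(\ell^{1+\beta})$. By Taylor's formula for $\Pi$ at $e$, the third is within $O(\ell^4)$ of $\mathscr P_{3k}$. So \eqref{korn2} yields \eqref{approx} with $1+7\beta/10$ in place of $\beta$ and with a larger $k$. These exponents increase to $10/3$. After finitely many steps we have \eqref{approx} with $\beta=13/4$.

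For $\ell/2\le\ell'\le\ell$, the coefficients of order $j$ of $u_\ell(y/\ell)$ and $u_{\ell'}(y/\ell')$ differ by at most $C\ell^{13/4-j}$. For $j\le3$ they therefore converge at this rate as $\ell\to0$, and the bounded limits define $T_0$. For $j\ge4$ they are $O(\ell^{13/4-j})$. The lemma follows.
\end{proof}

\begin{lemma}\label{l:liouville}
Let $v\in W^{1,q}_{\rm loc}(\R^3)$ satisfy $\Pi(v)\nabla v=0$ almost everywhere, and let $\fint_{B_R}|\nabla v|^qdx\le1$ for all $R\ge1$. Then $v$ is constant.
\end{lemma}

\begin{proof}
Suppose that $v$ is not constant. The function $g=M(\nabla v)$ is positive, and it belongs to $L^{9/5}_{\rm loc}$ by the weak type maximal inequality. Put $Z=(v,\nabla v)$.

\emph{Step 1.} Lemma \ref{l:taylor} applies at almost every $x$ with $v(x)\ne0$. It shows that $Z$ has at $x$ the same value and the same approximate derivative as $(T_x,\nabla T_x)$. It also shows that the mean of $|\Pi(T_x)\nabla T_x|$ over $B(x,\ell)$ is $O(\ell^{9/4})$. Since $\Pi(T_x)\nabla T_x$ is smooth near $x$, it is $O(|y-x|^3)$, and Lemma \ref{l:formal} applies to $T_x$.

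Hence \eqref{prol} holds almost everywhere on $\{v\ne0\}$, with approximate derivatives and some $\kappa(x)$. An approximate derivative vanishes almost everywhere on the zero set of the function. So $\kappa=0$ almost everywhere on $\{h=0\}$ and on $\{Y=0\}$, and these two sets cover $\{v\ne0\}$ up to a null set. Thus the approximate derivative of $Z$ is $G(Z)$.

\emph{Step 2.} Let $\chi\in C_0^\infty(\mathscr Z)$. Put $\phi=\chi(Z)$ and $\Gamma=\chi'(Z)G(Z)$, both extended by zero to $\{v=0\}$. We claim that $\nabla\phi=\Gamma$ in the sense of distributions, so that $\phi$ is Lipschitz.

Let $\mathscr K\subset\mathscr Z$ be a compact neighbourhood of the support of $\chi$, and let $\ell\le1$. For almost every $x$ with $Z(x)\in\mathscr K$,
\begin{equation}\label{dq}
\fint_{B(x,\ell)}\min\big(1,|Z(y)-Z(x)-G(Z(x))(y-x)|\big)dy\le C\min\big(1,\ell^2(1+g(x)^3)\big).
\end{equation}
If $\ell g(x)\le|v(x)|$, this follows from Lemma \ref{l:taylor} and Step 1. Otherwise the right-hand side is bounded from below and the inequality is trivial. The right-hand side is at most $C\ell^{6/5}(1+g(x)^{9/5})$. We deduce that, for every ball $B$,
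\begin{equation}\label{dq2}
\int_B\fint_{B(x,\ell)}|\phi(y)-\phi(x)-\Gamma(x)(y-x)|\,dy\,dx=O(\ell^{6/5}).
\end{equation}
Indeed, the points $x$ with $Z(x)\in\mathscr K$ are controlled by \eqref{dq}. At the other points $\phi(x)$ and $\Gamma(x)$ vanish, and only those $y$ contribute for which $Z(y)$ lies in the support of $\chi$. For such pairs $|Z(x)-Z(y)|\ge c>0$, and for small $\ell$ their measure is controlled by \eqref{dq} with $x$ and $y$ interchanged.

If $\phi_\ell$ is a mollification of $\phi$ at scale $\ell$, then \eqref{dq2} gives $\|\nabla\phi_\ell-\Gamma\|_{L^1(B)}=O(\ell^{1/5})$. This proves the claim.

\emph{Step 3.} Apply Step 2 to $\chi$ and to its products with the coordinates of $\mathscr Z$. On the open set where the continuous representative of $\chi(Z)$ is not zero, $Z$ is then locally Lipschitz and solves \eqref{total}. For some $\chi$ this set is not empty. By uniqueness for ordinary differential equations along segments, $v$ coincides on some ball with a constant or with a function \eqref{models}.

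Call this function $v^*$. Put $Z^*=(v^*,\nabla v^*)$, and let $\Sigma$ be the singular set of $v^*$, which is empty, a point or a line. Let $W$ be the largest open subset of $\R^3\setminus\Sigma$ on which $v=v^*$ almost everywhere. If $x_1\in\overline W\setminus\Sigma$, choose $\chi=1$ near $Z^*(x_1)$. By continuity $\chi(Z)\ne0$ near $x_1$. So $Z$ solves \eqref{total} near $x_1$, with $Z(x_1)=Z^*(x_1)$, and hence $x_1\in W$. As $\R^3\setminus\Sigma$ is connected, $v=v^*$ almost everywhere.

The functions \eqref{models} are homogeneous, after a translation, of degree $-2\lambda\tau$ or $\tau$. Both numbers exceed $1$ in modulus. A degree greater than $1$ violates the bound on the means of $|\nabla v|^q$. A degree less than $-1$ violates $\nabla v\in L^q_{\rm loc}$. So $v$ is constant.
\end{proof}

\subsection{A coercive estimate}

\begin{lemma}\label{l:comp}
Let $v_k\in (C^1(\R^3))^3$ and $E_k=\Pi(v_k)\nabla v_k$. Suppose that $M(\nabla v_k)(0)\le1$ and $ME_k(0)\to0$. Then a subsequence of $\nabla v_k$ converges in $L^1(B_1)$ to a constant matrix.
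\end{lemma}

\begin{proof}
Put $c_k=v_k(0)$. By Poincar\'e's inequality,
\begin{equation}\label{poin}
\fint_{B_\ell}|v_k-c_k|\,dx\le C\ell\qquad\text{for all }\ell>0 .
\end{equation}
Passing to a subsequence, $v_k-c_k\to u$ weakly in $W^{1,q}_{\rm loc}$ and almost everywhere, and $M(\nabla u)(0)\le1$. We may assume that one of three cases occurs.

\emph{Case $|c_k|\to\infty$, $c_k/|c_k|\to e$.} Then $\Pi(v_k)\to\Pi(e)$ almost everywhere. Since $s<q$, we get $\mathscr Av_k\to0$ in $L^s_{\rm loc}$. By \eqref{korn}, $\nabla v_k\to\nabla u$ in $L^s(B_1)$. Also $\mathscr Au=0$, so $u$ is a polynomial. It is affine because $M(\nabla u)(0)\le1$.

\emph{Case $c_k\to c\ne0$.} Put $v=u+c$. Then $\Pi(v_k)\to\Pi(v)$ almost everywhere on $\{v\ne0\}$, and $\nabla v=0$ almost everywhere on $\{v=0\}$. Hence $\Pi(v)\nabla v=0$. By Lemma \ref{l:liouville}, $v$ is constant, and $v=c$ by \eqref{poin}. Arguing as in the first case with $e=c/|c|$, we find that $\nabla v_k\to0$ in $L^1(B_1)$.

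\emph{Case $c_k\to0$.} In the same way $v_k\to0$ almost everywhere. By the weak type inequality, $ME_k\to0$ in measure on $B_1$. Fix a large $H$, and let $\varepsilon_k\to0$ slowly enough. Put
$$
G_k=\{x\in B_1:\ M(\nabla v_k)\le H,\ ME_k\le\varepsilon_k,\ 0<|v_k|\le\varepsilon_k\}.
$$
Then $(B_1\cap\{v_k\ne0\})\setminus G_k$ has measure at most $CH^{-q}+o(1)$. By H\"older's inequality,
\begin{equation}\label{bad}
\int_{B_1\setminus G_k}|\nabla v_k|\,dx\le CH^{1-q}+o(1).
\end{equation}

For $x\in G_k$ put $\ell_k(x)=|v_k(x)|/H$. For any choice of $x_k\in G_k$, the functions
$$
y\mapsto v_k\big(x_k+\ell_k(x_k)y\big)/|v_k(x_k)|
$$
satisfy the hypotheses of the lemma and have modulus $1$ at the origin. By the second case,
$$
\sup_{x\in G_k}\fint_{B(x,\ell_k(x))}|\nabla v_k|\,dy\to0 .
$$
For large $k$ these balls lie in $B_2$, so Besicovitch's covering theorem gives $\int_{G_k}|\nabla v_k|\,dx\to0$. Together with \eqref{bad}, and since $H$ is arbitrary, this shows that $\nabla v_k\to0$ in $L^1(B_1)$.
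\end{proof}

To conclude we use the sharp maximal function $f^\#(x)$, the supremum of the mean oscillations of $f$ over the balls centred at $x$. Fefferman and Stein \cite{FS} proved that $\|f\|_{L^2}\le C\|f^\#\|_{L^2}$ for $f\in L^2(\R^3)$. The idea of estimating gradients in this way comes from Iwaniec \cite{Iw}.

\begin{theorem}\label{t:suf}
Let $n=3$ and $\mu=1/2$. For every $\nu$ there is $c>0$ such that
\begin{equation}\label{coer}
F[v]\ge c\int|\nabla v|^2dx\qquad\text{for all }v\in(C_0^1(\R^3))^3 .
\end{equation}
Consequently $\mu_3(\nu)>1/2$.
\end{theorem}

\begin{proof}
We claim that for every $\varepsilon>0$ there is $K$ such that
$$
(\nabla v)^\#\le\varepsilon M(\nabla v)+K\,M\big(\Pi(v)\nabla v\big)
$$
at every point and for every $v\in (C^1_0(\R^3))^3$. Suppose not. After translation, dilation and multiplication by constants, we get functions $v_k$ with $M(\nabla v_k)(0)=1$ such that the mean oscillation of $\nabla v_k$ on $B_1$ exceeds $\varepsilon+kME_k(0)$. This oscillation is at most $2$, so $ME_k(0)\to0$. This contradicts Lemma \ref{l:comp}.

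Since $q<2$, the operator $M$ is bounded in $L^2$. Therefore
$$
\|\nabla v\|_{L^2}\le C\varepsilon\|\nabla v\|_{L^2}+CK\|\Pi(v)\nabla v\|_{L^2}.
$$
Taking $\varepsilon$ small and using \eqref{lower}, we obtain \eqref{coer}.

By \eqref{F}, a change of $\sigma^2$ by $\delta$ changes $F[v]$ by at most $C|\delta|\int|\nabla v|^2dx$. So $F$ remains nonnegative when $|\tau|$ is slightly increased, and $\mu_3(\nu)>1/2$.
\end{proof}

\end{document}
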